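\documentclass[a4paper,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\rm E}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\br}{{\bf r}}
\newcommand{\bn}{{\bf n}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cK}{{\cal K}}
\begin{document}

\title{Exact limits of stochastically-induced phase correlation in coherently-driven two-level atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase correlation between the dressed states of a driven and dephased two-level atom is determined for all possible ways of monitoring the atom. The stationary correlation functions of the quantum trajectories are characterized exactly by a linear matrix inequality, and measurements reaching the resulting limits are constructed. It is proved that when classical white noise dominates a resonant drive, the correlation decays at the rate given by the width of the dip in the fluorescence spectrum, up to an explicit small error, however the light is detected. When the same dephasing is caused by a quantum reservoir, the slow correlation can be removed completely without any change of the spectrum.
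\end{abstract}

\maketitle

\section{Introduction}

Noise usually broadens spectral lines, but in a coherently driven atom it can also produce narrow structures. A striking example is the dip observed in the pressure-broadened resonance fluorescence of barium vapor \cite{gawlik}. Karpati \emph{et al.} \cite{karpati} studied this effect with the quantum trajectory method \cite{carmichael,dalibard}. Their simulations showed that strong noise correlates the phase difference of the dressed states over long times, and that the width of the correlation function is roughly inversely proportional to the width of the dip. They concluded that the phase is temporarily locked near $0$ and $\pi$, and that this locking underlies the dip. Later simulations included the phase noise of the laser \cite{adam}.

Quantum trajectories, however, depend on how the environment is measured \cite{book,gambetta}. Wiseman and Vaccaro gave a criterion for a given ensemble of states to be realizable by a measurement \cite{vaccaro}, and Karasik and Wiseman showed that a two-level atom can always be confined to two states \cite{karasik}. Recently, Pi\~nol \emph{et al.} used the variance over trajectories to distinguish particular detection schemes \cite{pinol,pinol2}, and Cao \emph{et al.} found schemes that minimize the instantaneous growth of such a variance \cite{cao}. For linear systems in Gaussian states, Wiseman and Doherty characterized all stationary conditional covariances by matrix inequalities \cite{doherty}. Their solution relies on closed equations for the second moments, which are absent for the usual trajectories of a two-level atom \cite{pinol}. To our knowledge, the corresponding problem for the atom has not been solved.

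This leaves two questions. Which phase correlations can the trajectories of the atom have? And is the relation between the phase correlation and the dip a property of the atom, or only of the simulated measurement?

In this paper both questions are answered analytically. We find the exact set of stationary covariances, and hence of correlation functions, for arbitrary driving, detuning and noise magnitude. The necessity of the inequality defining this set is elementary, and is familiar from the theory of linear stochastic systems \cite{lindquist}. The new result is that it is also sufficient, although the state must stay within the Bloch sphere. We then prove the relation found numerically in Ref.~\cite{karpati}, with its constant and an error bound, for a whole class of classical noises and for every detection of the light. We also show that it can fail completely for a quantum reservoir.

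The plan is the following. Section~\ref{sec:model} defines the model and the admissible measurements. In Section~\ref{sec:traj} the attainable covariances are determined. Section~\ref{sec:corr} gives the limits of the phase correlation in closed form for resonant excitation. In Section~\ref{sec:dip} the case of classical noise is analyzed and the connection with the spectrum is discussed.

\section{The model}
\label{sec:model}

We start from the master equation of Ref.~\cite{karpati},
\begin{equation}
\dot\rho=-i[H,\rho]+\sum_{k=1}^2\Big(L_k\rho L_k^\dagger-\tfrac12\{L_k^\dagger L_k,\rho\}\Big),
\label{master}
\end{equation}
with $\hbar=1$, $H=\Delta S^z+\frac12\Omega(S^++S^-)$, $L_1=\sqrt\gamma\,S^-$ and $L_2=2\sqrt\Gamma\,S^z$. Here $\Delta$ is the detuning, $\Omega>0$ the Rabi frequency, $\gamma>0$ the natural linewidth, and $\Gamma$ the noise magnitude. The Bloch vector $\br=(x,y,z)$, with $x+iy=2\langle S^+\rangle$ and $z=2\langle S^z\rangle$, obeys
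\begin{equation}
\dot\br={\bf f}(\br)=A(\br-\bar\br),\quad
A=\begin{pmatrix}-\kappa&-\Delta&0\\ \Delta&-\kappa&-\Omega\\ 0&\Omega&-\gamma\end{pmatrix},
\end{equation}
where $\kappa=2\Gamma+\gamma/2$ and $\bar\br=A^{-1}(0,0,\gamma)^T$ is the steady state.

The dressed states are
\begin{subequations}
\begin{align}
|1\rangle&=\cos\Theta|g\rangle+\sin\Theta|e\rangle,\\
|2\rangle&=-\sin\Theta|g\rangle+\cos\Theta|e\rangle,
\end{align}
\end{subequations}
with $\tan2\Theta=-\Omega/\Delta$ and $\Theta=-\pi/4$ at resonance. For a pure state $a_1e^{i\phi_1}|1\rangle+a_2e^{i\phi_2}|2\rangle$ the phase difference $\Delta\phi=\phi_2-\phi_1$ satisfies
\begin{equation}
2a_1a_2\cos\Delta\phi={\bf e}\cdot\br,\qquad {\bf e}=(\cos2\Theta,0,\sin2\Theta).
\label{phase}
\end{equation}
We study the correlation of ${\bf e}\cdot\br$, which is defined for mixed states as well. We call a trajectory \emph{balanced} if it is pure and $a_1=a_2$ at all times. Then ${\bf e}\cdot\br$ is just $\cos\Delta\phi$. The resonant trajectories of Ref.~\cite{karpati} are balanced.

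By a \emph{monitoring} we mean any measurement on the outputs of the atom. It may be adaptive, inefficient or delayed, but no feedback is applied to the atom. From now on $\br(t)$ is the Bloch vector conditioned on the record up to time $t$. It is taken in the stationary regime, and $\E$ denotes the average over records. Averaging over the results obtained after $t$ restores the master equation:
\begin{equation}
\E[\br(t+\tau)\,|\,\text{record up to }t]=\bar\br+e^{A\tau}(\br(t)-\bar\br).
\label{regr}
\end{equation}
Hence $\E\,\br=\bar\br$, and for $\tau\ge0$ the autocovariance of ${\bf e}\cdot\br$ is
\begin{equation}
C(\tau)={\bf e}^Te^{A\tau}V{\bf e},\qquad V=\E(\br-\bar\br)(\br-\bar\br)^T.
\label{C}
\end{equation}
The monitoring enters only through the covariance matrix $V$.

Which monitorings are possible depends on the origin of the dephasing, and we treat two cases. In the first, $L_2$ couples the atom to a \emph{quantum reservoir}, whose output can be measured as freely as the fluorescence. In the second, the dephasing is due to \emph{classical noise} of the transition frequency, with $\Gamma>0$. As in Ref.~\cite{karpati}, the history of the noise is then part of the record. Only the measurement of the light can be chosen, and the choice may depend on this history.

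For the classical noise we allow a phase diffusion with variance $D$ per unit time, together with Poissonian phase kicks whose angles $\vartheta$ have a symmetric rate distribution $\Lambda(d\vartheta)$. Equation~(\ref{master}) holds with $2\Gamma=D/2+\int(1-\cos\vartheta)\,d\Lambda$. Let $\Pi={\rm diag}(1,1,0)$, and let $J\br=(-y,x,0)$. A kick changes $\br$ by $[(\cos\vartheta-1)\Pi+\sin\vartheta\,J]\br$. The fluctuations of the noise therefore add to the second moments $M=\E\,\br\br^T$ at the rate
\begin{equation}
\cN(M)=4\Gamma\big[(1-\mu)\,\Pi M\Pi+\mu\,JMJ^T\big],
\label{N}
\end{equation}
where $4\Gamma\mu=D+\int\sin^2\vartheta\,d\Lambda$ and $0\le\mu\le1$. Gaussian noise has $\mu=1$. The noise events simulated in Ref.~\cite{karpati} are kicks by $\pi$ and have $\mu=0$. For the quantum reservoir no noise record is prescribed, and we put $\cN=0$.

\section{Attainable quantum trajectories}
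\label{sec:traj}

Let us evolve $\br(t)$ for a time $\tau$, recording the classical noise if there is any, but disregarding all measurement results. Call the resulting vector $\br^-$. It obeys a linear stochastic equation, so its covariance $X$ satisfies
\begin{equation}
\dot X=\cG X+\cN(\bar\br\bar\br^T),\quad \cG X=AX+XA^T+\cN(X).
\label{G}
\end{equation}
The map $e^{\cG t}$ preserves positivity, because it is the average of $X\mapsto\Phi X\Phi^T$ over the random propagator $\Phi$ of the homogeneous equation. In both cases $\cG I\le-\gamma I$ for the unit matrix $I$, and so $e^{\cG t}I\le e^{-\gamma t}I$. Thus
\begin{equation}
\cK=-\cG^{-1}=\int_0^\infty e^{\cG t}\,dt
\end{equation}
exists and maps nonzero positive matrices to nonzero positive matrices. Here and below, positive means positive semidefinite. The stationary solution of Eq.~(\ref{G}) is $V_0=\cK\cN(\bar\br\bar\br^T)$. It is the covariance obtained when nothing is measured. Every symmetric $V$ can be written as
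\begin{equation}
V=V_0+\cK B,\qquad B=-\cG V-\cN(\bar\br\bar\br^T).
\label{B}
\end{equation}

The vector $\br^-$ is a conditional average of $\br(t+\tau)$, and conditional averaging cannot increase a covariance matrix. Therefore $V\ge V_0+e^{\cG\tau}(V-V_0)$. Letting $\tau\to0$ and using $|\br|\le1$, we obtain
\begin{equation}
B\ge0,\qquad \Tr V\le m\equiv1-|\bar\br|^2 .
\label{main}
\end{equation}
The trace equals $m$ exactly when the trajectories are pure.

We now show that there are no further restrictions. By Eq.~(\ref{B}), the set (\ref{main}) is the convex hull of $V_0$ and of the matrices
\begin{equation}
V_\bn=V_0+(m-\Tr V_0)\,\frac{\cK(\bn\bn^T)}{\Tr\cK(\bn\bn^T)},
\label{Vn}
\end{equation}
where $\bn$ is a unit vector. The attainable covariances also form a convex set, since the monitoring can be selected at random at the outset. So it is enough to approach each $V_\bn$.

For this we use the theorem of Hughston, Jozsa and Wootters \cite{hjw}, which was applied to monitoring in Ref.~\cite{vaccaro}. If a system and its partner are in a pure state, any decomposition of the state of the system into pure states can be prepared, with its weights, by a measurement on the partner.

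Let the atom start in a pure state, and collect its quantum outputs for a time $h$. For a given noise history, the atom and these outputs are in a pure state, and the atom has the Bloch vector $\br^-$. The line through $\br^-$ parallel to $\bn$ meets the sphere in two points, which decompose $\br^-$. We measure the outputs so as to prepare this decomposition. The atom is then pure again, with
\begin{equation}
\br=\br^-+\zeta\bn,\qquad \E[\zeta\,|\,\br^-]=0 .
\end{equation}
Repeating the step defines a Markov chain on the sphere. Its transition probabilities are weakly continuous in the initial point, so by compactness it has a stationary distribution. The covariance $V_h$ of this distribution has trace $m$ and satisfies
\begin{equation}
V_h-V_0=\E(\zeta^2)\,\big(1-e^{\cG h}\big)^{-1}(\bn\bn^T).
\end{equation}
Since $h(1-e^{\cG h})^{-1}\to\cK$ as $h\to0$, the trace condition gives $V_h\to V_\bn$. A uniformly random offset of the measurement times makes the process stationary in continuous time, and changes its covariance only by $O(h)$.

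This proves our main result. \emph{A symmetric matrix $V$ is the covariance of a stationary monitoring, or a limit of such covariances, if and only if it satisfies Eq.~(\ref{main}).} For $\cN=0$ only the stability of $A$ was needed. The result therefore holds for every two-level Lindblad equation with an attracting steady state.

The exact range of the phase correlation follows for any detuning. Let $F$ be the symmetric part of $e^{A^T\tau}{\bf e}{\bf e}^T$, and let $K_F$ solve the linear equation
\begin{equation}
A^TK_F+K_FA+\cN(K_F)=-F .
\end{equation}
Define $K_I$ in the same way with $I$ in place of $F$; it is positive definite. Then $C(\tau)=\Tr FV_0+\Tr K_FB$ and $\Tr V=\Tr V_0+\Tr K_IB$. Hence the infimum and supremum of $C(\tau)$ over all monitorings are
\begin{equation}
\Tr FV_0+(m-\Tr V_0)\,\eta_\mp ,
\label{range}
\end{equation}
where $\eta_-$ and $\eta_+$ are the smallest and the largest root of $\eta\det(K_F-\eta K_I)=0$.

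For the quantum reservoir the limit $h\to0$ can be avoided, and adaptive photon counting suffices. On the sphere we define
\begin{align}
\ell(\br)&=-2\br\cdot{\bf f}(\br)=4\sum_k|\langle\psi^\perp|L_k|\psi\rangle|^2\nonumber\\
&=4\Gamma(1-z^2)+\gamma(1+z)^2,
\label{ell}
\end{align}
where $|\psi\rangle$ is the state with Bloch vector $\br$, and $|\psi^\perp\rangle$ is orthogonal to it. This function vanishes only in the ground state.

Take a positive $B$ with $\Tr\cK B=m$, and diagonalize it as $B\propto\sum_jp_j\bn_j\bn_j^T$, with orthonormal $\bn_j$, $p_j>0$ and $\sum_jp_j=1$. Assume for now that no $\bn_j$ is perpendicular to the $z$ axis, and put $w_j=\bn_j\cdot\br$. We let the Bloch vector jump to its mirror images,
\begin{equation}
\br\to\br-2w_j\bn_j\quad\text{at the rate}\quad\frac{p_j\ell(\br)}{4w_j^2},
\label{jump}
\end{equation}
and move between the jumps according to
\begin{equation}
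\dot\br={\bf f}(\br)+\sum_j\frac{p_j\ell(\br)}{2w_j}\,\bn_j .
\label{flow}
\end{equation}
Reflections with inverse-square rates are known from Dunkl processes \cite{rosler}. By Eq.~(\ref{ell}) the flow preserves $|\br|=1$. Its second term cancels the mean effect of the jumps, so Eq.~(\ref{regr}) holds.

The singularities at $w_j=0$ are never reached. The jumps leave all $w_j^2$ unchanged, while between them
\begin{equation}
\frac{d}{dt}w_j^2=2w_j\,\bn_j\cdot{\bf f}+p_j\ell .
\end{equation}
The circle $w_j=0$ avoids the ground state, so the right-hand side is positive near it. For small $\delta>0$ the compact set on which all $|w_j|\ge\delta$ is therefore invariant. On this set the rates and the flow are smooth and bounded, and an ergodic stationary distribution exists.

The squared jumps contribute to $\E\,\br\br^T$ at the rate $\E(\ell)\sum_jp_j\bn_j\bn_j^T$. Stationarity thus gives $-\cG V=\E(\ell)\sum_jp_j\bn_j\bn_j^T$, and $\Tr V=m$ fixes the factor. We obtain $V=\cK B$ exactly. By ergodicity, the same values are found as time averages along a single trajectory.

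To realize this process, we split each output into beams with intensity fractions $p_j$ and add a local oscillator to each beam before counting. This leaves Eq.~(\ref{master}) unchanged and yields the jump operators $\sqrt{p_j}(L_k+\alpha_{jk})$ \cite{book}. Let $|\psi_j\rangle$ be the $j$th mirror image of $|\psi\rangle$, and choose
\begin{equation}
\alpha_{jk}=-\frac{\langle\psi_j^\perp|L_k|\psi\rangle}{\langle\psi_j^\perp|\psi\rangle}.
\end{equation}
These amplitudes are bounded, because $|\langle\psi_j^\perp|\psi\rangle|^2=|\langle\psi^\perp|\psi_j\rangle|^2=w_j^2$. We then have $(L_k+\alpha_{jk})|\psi\rangle=\beta_{jk}|\psi_j\rangle$. Projecting on $|\psi^\perp\rangle$ gives $|\beta_{jk}|^2=|\langle\psi^\perp|L_k|\psi\rangle|^2/w_j^2$. The total rate $p_j\sum_k|\beta_{jk}|^2$ is the one in Eq.~(\ref{jump}), and the master equation then forces the motion (\ref{flow}) between counts.

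Finally, suppose only that $B_{zz}>0$. In a factorization $B=UU^T$ we can multiply $U$ on the right by an orthogonal matrix so that no entry of its $z$ row vanishes. Then $B$ is a sum of rank-one terms to which the construction applies. Selecting one of them at random, we attain exactly every $V$ in the set (\ref{main}) with $\Tr V=m$ and $B_{zz}>0$.

\section{The phase correlation function}
\label{sec:corr}

We now take $\Delta=0$, so that ${\bf e}\cdot\br=-z$, and use the abbreviations
\begin{equation}
\Gamma'=\frac{\kappa-\gamma}{2},\quad\Gamma''=\frac{\kappa+\gamma}{2},\quad P=\Omega^2+\gamma\kappa .
\end{equation}
The steady state is $\bar\br=(0,\gamma\Omega,-\gamma\kappa)/P$, and $m=\Omega^2(\Omega^2+4\gamma\Gamma)/P^2$. The $yz$ block of $-A$ has the eigenvalues
\begin{equation}
\lambda_\pm=\Gamma''\pm\sqrt{\Gamma'^2-\Omega^2}.
\end{equation}
For $\Gamma'>\Omega$, the smaller one is the width of the spectral dip, denoted by $|s_-|$ in Ref.~\cite{karpati}.

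For $V_{zz}>0$ let $c(\tau)=C(\tau)/V_{zz}$. For balanced trajectories this is the function $C_{\cos}(\tau)$ of Ref.~\cite{karpati}. By Eq.~(\ref{C}) it solves $\ddot c+2\Gamma''\dot c+Pc=0$, with $c(0)=1$ and
\begin{equation}
\nu\equiv-\dot c(0^+)=\gamma-\Omega V_{yz}/V_{zz}.
\end{equation}
Therefore
\begin{equation}
c(\tau)=e^{-\lambda_-\tau}\left[1+(\lambda_--\nu)\,\frac{1-e^{-(\lambda_+-\lambda_-)\tau}}{\lambda_+-\lambda_-}\right],
\label{c}
\end{equation}
and the correlation time is
\begin{equation}
T=\int_0^\infty c(\tau)\,d\tau=\frac{2\Gamma''-\nu}{P}.
\label{T}
\end{equation}
The whole correlation function is thus fixed by its amplitude $V_{zz}$ and its initial decay rate $\nu$.

The elements of $B$ that we need are
\begin{subequations}
\label{elements}
\begin{align}
B_{xx}&=2\kappa V_{xx}-\cN_{xx},\\
B_{yy}&=2\kappa V_{yy}+2\Omega V_{yz}-\cN_{yy},\\
B_{yz}&=2\Gamma''V_{yz}+\Omega(V_{zz}-V_{yy}),\\
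B_{zz}&=2\nu V_{zz},
\end{align}
\end{subequations}
where $\cN$ is evaluated at $V+\bar\br\bar\br^T$. In the rest of this section we consider the quantum reservoir, $\cN=0$. The upper bounds obtained for it hold for classical noise too, since a nonzero $\cN$ only strengthens Eq.~(\ref{main}).

Substituting $\Omega V_{yz}=(\gamma-\nu)V_{zz}$, we find
\begin{equation}
\frac{\Omega^2}{V_{zz}^2}\big(B_{yy}B_{zz}-B_{yz}^2\big)=4P\nu(2\Gamma''-\nu)-\xi^2,
\end{equation}
where $\xi=\Omega^2V_{yy}/V_{zz}-\Omega^2-2\gamma\Gamma''-2\Gamma'\nu$. We write $\nu=\Gamma''(1-u)$ and $\xi=2\Gamma''\sqrt P\,v$. The determinant is then nonnegative precisely when $u^2+v^2\le1$. With $R^2=\Omega^2+\Gamma''^2=P+\Gamma'^2$, the definition of $\xi$ becomes
\begin{equation}
\frac{\Omega^2(V_{yy}+V_{zz})}{2V_{zz}}=R^2+\Gamma''\big(\sqrt P\,v-\Gamma'u\big).
\label{disc}
\end{equation}

Balanced trajectories are those with $V_{xx}=0$ and $V_{yy}+V_{zz}=m$. They have $V_{zz}>0$, since otherwise $B\ge0$ would require $B_{yz}=-\Omega m$ to vanish. Conversely, every point of the unit disc with $u<1$ defines such a $V$ with $B\ge0$ and $B_{zz}>0$, which is attained by Section~\ref{sec:traj}. \emph{The correlation functions of $\cos\Delta\phi$ on balanced trajectories are therefore parametrized by the disc $u^2+v^2\le1$, and every point except possibly $u=1$ is attained exactly.}

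The right-hand side of Eq.~(\ref{disc}) ranges from $R(R-\Gamma'')$ to $R(R+\Gamma'')$. The variance of $\cos\Delta\phi$ consequently obeys
\begin{equation}
\frac m2\Big(1-\frac{\Gamma''}{R}\Big)\le V_{zz}\le\frac m2\Big(1+\frac{\Gamma''}{R}\Big),
\label{var}
\end{equation}
and both limits are attained. The upper limit holds for every monitoring, balanced or not, because $V_{yy}+V_{zz}\le m$. It is the exact limit of phase locking: the largest fraction of the total variance that can be put into $\cos\Delta\phi$ grows from $1/2$ for $\Gamma''\ll\Omega$ to $1$ for $\Gamma''\gg\Omega$.

The case $\Gamma=0$ is ordinary resonance fluorescence, and $V_{zz}$ is then the stationary value of the variance calculated in Ref.~\cite{pinol} for direct, homodyne and heterodyne detection. Its maximum over all measurements of the light is
\begin{equation}
\max V_{zz}=\frac{2\Omega^4}{(2\Omega^2+\gamma^2)^2}\bigg(1+\frac{3\gamma}{\sqrt{9\gamma^2+16\Omega^2}}\bigg).
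\end{equation}

The disc also gives the sharp ranges
\begin{equation}
0\le\nu\le2\Gamma'',\qquad 0\le T\le\frac1{\lambda_-}+\frac1{\lambda_+}.
\label{Tq}
\end{equation}
For $\Gamma'>\Omega$ they include $\nu=\lambda_-$ and $\nu=\lambda_+$, for which $c(\tau)$ is $e^{-\lambda_-\tau}$ and $e^{-\lambda_+\tau}$, respectively. The two-state schemes of Ref.~\cite{karasik}, which exist for each real eigenvector of $A$, are examples with these two values.

\section{Phase correlation and the spectral dip}
\label{sec:dip}

Classical noise leaves much less freedom. The following argument holds for any detuning. Put $X=V+\epsilon I$ with $\epsilon>0$. Then $X$ is invertible, and $Y=-\cG X$ is positive by Eq.~(\ref{main}) and $\cG I\le0$. We have
\begin{equation}
\Tr X^{-1}Y=-2\Tr A-\Tr X^{-1}\cN(X).
\end{equation}
For any real matrix $Z$, the trace of $X^{-1}ZXZ^T$ is the squared Frobenius norm of $X^{-1/2}ZX^{1/2}$. By Schur's inequality it is at least the sum of the squared moduli of the eigenvalues of $Z$. This sum is $2$ for both $\Pi$ and $J$, so Eq.~(\ref{N}) gives $\Tr X^{-1}\cN(X)\ge8\Gamma$.

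Since $-2\Tr A=8\Gamma+4\gamma$, the noise magnitude cancels and $\Tr X^{-1}Y\le4\gamma$. As $Y$ is positive, this implies $Y\le4\gamma X$. In the limit $\epsilon\to0$,
\begin{equation}
0\le-\cG V\le4\gamma V .
\label{matrixbound}
\end{equation}

We return to resonance, and first check that the correlation cannot vanish. By Eq.~(\ref{B}) we have $V\ge V_0$. Solving Eqs.~(\ref{elements}) with $B=0$ gives the sharp lower bound
\begin{equation}
V_{zz}\ge\frac{\bar y^2\Omega^2(2\kappa-\gamma_\mu)}{\gamma_\mu(\Omega^2+2\gamma\Gamma'')+2\gamma\Omega^2}>0,
\end{equation}
where $\gamma_\mu=\gamma(\gamma+8\Gamma\mu)/(\gamma+4\Gamma\mu)$. The $zz$ element of Eq.~(\ref{matrixbound}) then yields
\begin{equation}
0\le\nu\le2\gamma,\qquad \frac{2\Gamma'}{P}\le T\le\frac{2\Gamma''}{P}.
\label{nu}
\end{equation}
In contrast to Eq.~(\ref{Tq}), the bound on $\nu$ does not grow with the noise.

The constant $2$ cannot be reduced. To see this, take $\mu>0$ and $V=V_\bn$ with $\bn$ along the $z$ axis, and let $\gamma\to0$ at fixed $\Gamma$ and $\Omega$. Summing the diagonal elements (\ref{elements}) gives
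\begin{equation}
2\nu V_{zz}=\Tr B=\gamma(m+V_{zz})-4\Gamma\bar y^2,
\end{equation}
where $\bar y=O(\gamma)$ and $m\to1$. Hence $B\to0$. In this limit Eqs.~(\ref{elements}) force $V_{yz}=0$ and $V_{xx}=V_{yy}=V_{zz}=1/3$, and so $\nu/\gamma\to2$.

Now consider the noise-dominated regime $\Gamma'>\Omega$. Here $\lambda_-=\gamma+\Gamma'-\sqrt{\Gamma'^2-\Omega^2}>\gamma$, and Eq.~(\ref{nu}) gives $|\lambda_--\nu|\le\lambda_-$. Inserting this into Eq.~(\ref{c}), we obtain
\begin{equation}
\big|c(\tau)-e^{-\lambda_-\tau}\big|\le\varepsilon\,e^{-\lambda_-\tau},\qquad\varepsilon=\frac{\lambda_-}{\lambda_+-\lambda_-},
\label{law}
\end{equation}
for all $\tau\ge0$. For $\Gamma\gg\Omega,\gamma$ the error is $\varepsilon\simeq\gamma/(2\Gamma)+\Omega^2/(4\Gamma^2)$. If $\varepsilon<1$, the full width at half maximum of the even function $c(\tau)$ satisfies
\begin{equation}
2\ln(2-2\varepsilon)\le\lambda_-\,{\rm FWHM}\le2\ln(2+2\varepsilon).
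\label{fwhm}
\end{equation}
\emph{These bounds hold for every classical noise of Section~\ref{sec:model} and for every measurement of the fluorescence, at any detection efficiency.}

The trajectories of Ref.~\cite{karpati} are one such case. They restart from the ground state at every emission, so their time averages equal the ensemble averages used here. The approximate proportionality found there is thus the law ${\rm FWHM}\simeq2\ln2/|s_-|$. For their parameters $\Gamma/\Omega=5$ and $\gamma/\Omega=0.05$ we have $\varepsilon<0.016$, and the product in Eq.~(\ref{fwhm}) lies between $1.35$ and $1.42$.

The spectrum, on the other hand, is fixed by Eq.~(\ref{master}) and the quantum regression theorem. It is the same for both origins of the dephasing and for every monitoring. With a quantum reservoir the dip can therefore coexist with $c(\tau)=e^{-\lambda_+\tau}$, which has no slow component at all. A long-lived phase correlation is thus not a necessary condition for the dip. Both reflect the slow mode of the Bloch equations, and it is the classical nature of the noise that forces this mode to dominate the phase correlation.

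It remains to ask whether the trajectories of Ref.~\cite{karpati} favor the phases $0$ and $\pi$. Put $\theta=-\Delta\phi$, so that $(y,z)=(\sin\theta,-\cos\theta)$. Between events $\dot\theta=\Omega-a$, with $a=\frac\gamma2\sin\theta$. Emissions occur at the rate $k=\frac\gamma2(1-\cos\theta)$ and reset $\theta$ to zero. Noise events occur at the rate $\Gamma$ and reverse its sign.

For $\Omega>\gamma/2$ the velocity never vanishes. The stationary balance equations are then regular, and the distribution has a density $\varrho$ that is smooth except at $\theta=0$. For $0<\theta\le\pi$, the functions $g_\pm=\varrho(\theta)\pm\varrho(-\theta)$ satisfy
\begin{subequations}
\begin{align}
(\Omega g_--ag_+)'&=-kg_+,\\
(\Omega g_+-ag_-)'&=-(k+2\Gamma)g_- .
\end{align}
\end{subequations}
Both $g_-$ and $a$ vanish at $\pi$, so $\Omega g_--ag_+=\int_\theta^\pi kg_+\,d\theta'$. This is strictly positive for $\theta<\pi$, since a solution vanishing on an interval would vanish everywhere. Thus $0\le ag_+<\Omega g_-$. Eliminating $g_-'$ and using $a'-k\le\gamma/2$, we get
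\begin{align}
(\Omega^2-a^2)g_+'&=a(a'-k)g_++\Omega(a'-k-2\Gamma)g_-\nonumber\\
&<\Omega(\gamma-2\Gamma)g_- .
\end{align}
For $\Gamma\ge\gamma/2$, the density $g_+$ of $|\Delta\phi|$ therefore decreases strictly from $0$ to $\pi$. On these trajectories $\pi$ is the least probable value. The long correlation time expresses a slow motion of $|\Delta\phi|$, and not a preference for two phases.

\section{Conclusion}

We have determined all stationary covariances of the quantum trajectories of a driven and dephased two-level atom, and have constructed measurements that attain or approach them. This gives the exact range of the dressed-state phase correlation at any detuning, and closed formulas at resonance. For dominant classical white noise, the product of the correlation width and the dip width is $2\ln2$ within an explicit error, however the light is detected. For a quantum reservoir with the same master equation, the correlation time can be chosen freely between zero and its maximum. The phase correlation thus distinguishes two kinds of dephasing that the fluorescence spectrum cannot. Noise with a finite correlation time, and moments of higher than second order, are not covered by our classification.

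\end{document}
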